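\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\h}{\hbar}
\newcommand{\D}{\Delta}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Yp}{\widehat Y^+}
\newcommand{\Ym}{\widehat Y^-}
\newcommand{\hF}{\widehat F}
\newcommand{\hC}{\widehat C}
\newcommand{\tf}{\tilde f}
\newcommand{\DY}{\widehat{DY(sl_2)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\bf The Centrally Extended Yangian Double\\[1mm] from Level Zero}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Khoroshkin's presentation of the Hopf algebra $\DY$.
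The central charge enters the double through a single pairing, and a count of
weights removes it from six of the nine mixed relations. The other three have
at most two terms on each side.
\end{abstract}

\section{Introduction}

Drinfeld's Yangian \cite{D1} quantizes the algebra of polynomial currents. Its
quantum double for $sl_2$ was described by Khoroshkin and Tolstoy \cite{KT}.
Khoroshkin adjoined a central element $c$ to $Y(sl_2)$, twisted the
comultiplication by a shift of the spectral parameter, and presented the double
of the new Hopf algebra in terms of currents. This is Theorem 3.1 of \cite{K},
and Theorem \ref{main} below. We know of two earlier routes to these relations.

{\it (i)} In \cite{K} the nine commutators between positive and negative
half-currents are computed from the multiplication formula of the double. This
requires the inverse antipode and the iterated comultiplication of the
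half-currents, modulo suitably chosen subspaces. The results must then be
assembled into relations between full currents.

{\it (ii)} Following \cite{RS}, one inserts $c$ into the $RLL$ relations and
recovers the currents by Gauss decomposition \cite{DF}; see \cite{IK,JYL}. To
reach the quantum double one also needs the duality of the two halves, which is
proved for $gl_N$ at level zero in \cite{N}.

Our proof makes none of these computations. We write the cross relation of the
double with one pairing on each side, and only one of the two involves $c$. For
the currents $e,h$ this pairing is trivial for reasons of weight. For the
currents $f,h$ the other one is trivial, and a shift of the spectral parameter
absorbs $c$. Hence the relations of types $ee$, $he$, $ff$, $hf$ are copies of
those at level zero.

This form of the cross relation is standard. That one pairing drops out on
coideal subalgebras was used by Enriquez, Khoroshkin and Pakuliak
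\cite[proof of Theorem 1(4)]{EKP} to compare two comultiplications, and this is
the closest antecedent of our argument. To our knowledge it has not been used to
pass from level zero to arbitrary level.

Section 2 states the results at level zero that we use: those from which
\cite{K} also starts, and the Poincar\'e--Birkhoff--Witt theorem. Nothing proved
in \cite{K} is assumed. Section 3 contains the theorem and the argument that
replaces the calculation of \cite{K}. Section 4 shows that no further relations
hold, a point left implicit in \cite{K}. Section 5, which the proof does not
need, checks directly the mixed relations that we take from level zero.

\section{The Yangian of $sl_2$ and its double}

Fix $\h\in\mathbb C^\times$, and let $x$ stand for any of $e,h,f$. Put
\[
e^+(u)=\sum_{k\ge0}e_ku^{-k-1},\qquad e^-(u)=-\sum_{k<0}e_ku^{-k-1},\qquad
e(u)=e^+(u)-e^-(u),
\]
and likewise for $f$. Put also
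\[
h^+(u)=1+\h\sum_{k\ge0}h_ku^{-k-1},\qquad h^-(u)=1-\h\sum_{k<0}h_ku^{-k-1},
\]
\[
g(z)=\frac{z+\h}{z-\h},\qquad \delta(u-v)=\sum_{n\in\mathbb Z}u^{-n-1}v^n .
\]
Let $C$ be the algebra with generators $x_k$, $k\in\mathbb Z$, and relations
$[h_k,h_l]=0$, $[e_k,f_l]=h_{k+l}$ and
\begin{align}
e(u)e(v)&=g(u-v)\,e(v)e(u),& h^\pm(u)e(v)&=g(u-v)\,e(v)h^\pm(u),\label{E0}\\
f(u)f(v)&=g(u-v)^{-1}f(v)f(u),& h^\pm(u)f(v)&=g(u-v)^{-1}f(v)h^\pm(u).\label{F0}
\end{align}
Defining relations that contain $g$ are read with denominators cleared.

Set $\deg x_k=k$. A subscript $m$ on an algebra denotes the span of the
monomials of degree $\le m$, or its closure if the algebra is complete. The
completion of $C$ is $\bar C=\varprojlim C/C_m$, $m\to-\infty$. In $\bar C$, let
$Y^+$ be the subalgebra generated by the $x_k$ with $k\ge0$, and $Y^-$ the closed
subalgebra generated by those with $k<0$. A second filtration
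$F_0\subset F_1\subset\cdots$ of $Y^+$ is obtained by giving $x_k$ degree $k+1$.

Let $A$ be a Hopf algebra with bijective antipode $S$. Its full linear dual $A^0$
is a topological Hopf algebra by the rules
\begin{equation}\label{hopf}
\la a,bb'\ra=\la a_{(1)},b\ra\la a_{(2)},b'\ra,\qquad
\la aa',b\ra=\la a',b_{(1)}\ra\la a,b_{(2)}\ra .
\end{equation}
The quantum double $D(A)$ \cite{D2} contains $A$ and $A^0$ as Hopf subalgebras.
Multiplication maps both $A^0\ot A$ and $A\ot A^0$ bijectively onto it, and
\begin{equation}\label{X}
a_{(1)}b_{(1)}\,\la a_{(2)},b_{(2)}\ra=\la a_{(1)},b_{(1)}\ra\,b_{(2)}a_{(2)},
\qquad a\in A,\ b\in A^0 .
\end{equation}
Solved for $ab$, this is the multiplication formula used in \cite{K}:
\begin{equation}\label{XS}
ab=\la S^{-1}(a_{(3)})\bullet a_{(1)},\,b\ra\;a_{(2)},
\end{equation}
where the bullet marks the argument of a functional on $A$.

\begin{theorem}[level zero, \cite{KT}]\label{zero}
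\begin{itemize}
\item[(a)] $Y^+$ is the Yangian $Y(sl_2)$. Ordered monomials in the generators
form bases of $\gr Y^\pm$, and $[F_i,F_j]\subset F_{i+j-1}$. Both $Y^\pm$ are
Hopf algebras, with $\ve(x_k)=0$ and, omitting the superscript $\pm$,
\begin{equation}\label{molev}
\begin{aligned}
\D e(u)&=e(u)\ot1+\sum_{k\ge0}(-\h^2)^kf(u+\h)^kh(u)\ot e(u)^{k+1},\\
\D h(u)&=\sum_{k\ge0}(k+1)(-\h^2)^kf(u+\h)^kh(u)\ot h(u)e(u+\h)^k,\\
\D f(u)&=1\ot f(u)+\sum_{k\ge0}(-\h^2)^kf(u)^{k+1}\ot h(u)e(u+\h)^k .
\end{aligned}
\end{equation}
\item[(b)] There is a Hopf pairing that identifies $Y^-$ with $(Y^+)^0$, and
$Y^-_{-n-1}$ with the annihilator of $F_n$. With expansions in $u^{-1}$,
\begin{equation}\label{pair}
\begin{gathered}
\la e^+(u),f^-(v)\ra=\la f^+(u),e^-(v)\ra=\frac1{\h(u-v)},\\
\la h^+(u),h^-(v)\ra=g(u-v),
\end{gathered}
\end{equation}
and the other six pairs of series pair to zero.
\item[(c)] The relations \eqref{E0} and \eqref{F0} hold in $D(Y^+)$.
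\end{itemize}
\end{theorem}

In \cite{KT} one has $\h=1$; the general case follows by rescaling $x_k$ by
$\h^k$. Formulas \eqref{molev} are Molev's \cite{M}. For the bases and
filtrations see also \cite{L} and \cite[\S\S5--8]{W}. In the latter, $Y^-_m$
appears as the degree $m$ part of the graded dual of the Rees algebra of $F$.

Give $e_k,h_k,f_k$ the \emph{weights} $1,0,-1$. Let $\partial$ be the derivation
$\partial x_k=-kx_{k-1}$, which acts on the series as $\mathrm d/\mathrm du$.

\begin{lemma}\label{inv}
Elements of $Y^+$ and $Y^-$ pair to zero unless their weights add up to zero.
Moreover $\la\partial a,b\ra=-\la a,\partial b\ra$.
\end{lemma}

\begin{proof}
Let $\xi$ be the weight operator or $\partial$. It is a derivation of $Y^\pm$
and, by \eqref{molev}, a coderivation. So the form
$\beta(a,b)=\la\xi a,b\ra+\la a,\xi b\ra$ satisfies
\[
\beta(a,bb')=\beta(a_{(1)},b)\la a_{(2)},b'\ra+\la a_{(1)},b\ra\beta(a_{(2)},b')
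\]
and a similar rule in the first argument. By \eqref{pair} it vanishes on pairs
of generators. The span $K$ of $1,e_0,h_0,f_0,h_1$ is a subcoalgebra, so the
first rule gives $\beta(K,Y^-)=0$. As $K$ generates $Y^+$, the second gives
$\beta=0$.
\end{proof}

\section{The central extension and its relations}

The shift $T_\gamma=\exp(\gamma\partial)$ sends $x^+(u)$ to $x^+(u+\gamma)$, and
$T_\gamma a$ is a polynomial in $\gamma$ for $a\in Y^+$. Following \cite{K}, let
$\Yp=Y^+[c]$, with $c$ central, primitive and of degree $0$, and put
\begin{equation}\label{hatD}
\widehat\D a=a_{(1)}\ot T_{-\h c_1}a_{(2)}\qquad(a\in Y^+).
\end{equation}
Here $c_1=c\ot1$ and $c_2=1\ot c$. Throughout this section, Sweedler indices
refer to \eqref{molev}. Let $\hF_n=\sum_jF_{n-j}c^j$.

\begin{proposition}\label{dual}
$\Yp$ is a Hopf algebra with a bijective antipode, and $S^{\pm1}$ preserve each
$\hF_n$. Its dual $(\Yp)^0$ is $\Ym=Y^-[[d]]$, where $d$ is primitive,
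$[d,b]=\partial b$, and
\begin{equation}\label{hatpair}
\la ac^j,bd^k\ra=\delta_{jk}\,k!\,\h^{-k}\la a,b\ra\qquad(a\in Y^+,\ b\in Y^-).
\end{equation}
\end{proposition}

\begin{proof}
The map $\widehat\D$ is multiplicative, and both of its iterates send $a$ to
$a_{(1)}\ot T_{-\h c_1}a_{(2)}\ot T_{-\h(c_1+c_2)}a_{(3)}$. By \eqref{molev} and
$\partial F_n\subset F_{n-1}$,
\begin{equation}\label{cofilt}
\widehat\D\hF_n\subset\textstyle\sum_i\hF_i\ot\hF_{n-i},\qquad\hF_0=\mathbb C .
\end{equation}
So $\Yp$ is a connected filtered bialgebra, which gives the claims about $S$.

Embed $Y^-$ in the dual as the functionals that vanish on the Hopf ideal $c\Yp$.
Define $d$ by $\la ac^j,d\ra=\delta_{j1}\ve(a)/\h$; it is primitive. Then
\eqref{hopf} and \eqref{hatD} give \eqref{hatpair}, so the dual is $Y^-[[d]]$.
They also give
$\la ac^j,db\ra=\la ac^j,bd\ra-\delta_{j0}\la\partial a,b\ra$. Hence
$[d,b]=\partial b$ by Lemma \ref{inv}.
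\end{proof}

\begin{definition}
Let $D=D(\Yp)$, $\deg d=-1$ and $D_m=\sum_{i+j=m}\Ym_i\Yp_j$. The central
extension $\DY$ is the completed double $\varprojlim D/D_m$.
\end{definition}

Lemma \ref{filt} below shows that this is a filtration of algebras. Put
\[
c^+=c,\quad c^-=0,\qquad
\tf^\pm(u)=f^\pm(u+\h c^\pm),\qquad
\tf(u)=\tf^+(u)-\tf^-(u)=\sum_k\tf_ku^{-k-1}.
\]
Shifted series are expanded in nonnegative powers of $c$. The current $\tf$ is
the $f$ of \cite[Theorem 3.1]{K}.

\begin{theorem}[Khoroshkin]\label{main}
$\DY$ is isomorphic to the completion of the algebra $\hC$ with generators
$e_k,h_k,\tf_k$ $(k\in\mathbb Z)$, $d$ and a central element $c$, subject to
\begin{gather}
[d,x(u)]=\frac{\mathrm d}{\mathrm du}x(u)\qquad(x=e,\tf,h^\pm),\label{Rd}\\
e(u)e(v)=g(u-v)\,e(v)e(u),\qquad h^\pm(u)e(v)=g(u-v)\,e(v)h^\pm(u),\label{Re}\\
\begin{gathered}
\tf(u)\tf(v)=g(u-v)^{-1}\tf(v)\tf(u),\\
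h^\pm(u)\tf(v)=g(u-v-\h c^\pm)^{-1}\tf(v)h^\pm(u),
\end{gathered}\label{Rf}\\
h^+(u)h^-(v)=\frac{g(u-v)}{g(u-v-\h c)}\,h^-(v)h^+(u),\label{Rh}\\
[e(u),\tf(v)]=\frac1\h\Bigl(\delta(u-v-\h c)h^+(u)-\delta(u-v)h^-(v)\Bigr).
\label{Ref}
\end{gather}
The elements $c$ and $d$ are primitive. With the superscript $\pm$ omitted and
$\gamma_i=\h c_i^\pm$,
\begin{equation}\label{cop}
\begin{aligned}
\D e(u)&=e(u)\ot1+\sum_{k\ge0}(-\h^2)^k\tf(u+\h-\gamma_1)^kh(u)\ot
 e(u-\gamma_1)^{k+1},\\
\D h(u)&=\sum_{k\ge0}(k+1)(-\h^2)^k\tf(u+\h-\gamma_1)^kh(u)\ot
 h(u-\gamma_1)e(u+\h-\gamma_1)^k,\\
\D\tf(u)&=1\ot\tf(u)+\sum_{k\ge0}(-\h^2)^k\tf(u+\gamma_2)^{k+1}\ot
 h(u+\gamma_2)e(u+\h+\gamma_2)^k .
\end{aligned}
\end{equation}
\end{theorem}

\noindent{\bf Remark.} In the arXiv version of \cite{K} the right tensor factor
in the last sum is printed without $\gamma_2$. This is a misprint. The two
versions agree on $c,h_0,h_1,\tf_0$, which generate $\tf_2$, but differ on
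$\tf_2$ by $\h^2\tf_0\ot ch_0$. So the printed one is not a homomorphism.
\medskip

We now prove that these formulas hold in $D$.

\paragraph{The comultiplication, $c$ and $d$.}
Formulas \eqref{cop} are \eqref{molev} and \eqref{hatD} rewritten in terms of
$\tf$. For $a=c$, relation \eqref{X} reads
$cb+\la c\,\bullet,b\ra=bc+\la\bullet\,c,b\ra$, so $c$ is central in $D$. For
$b=d$ and $a\in Y^+$ it reads $ad=da-\partial a$. Together with Proposition
\ref{dual}, this gives \eqref{Rd}.

\paragraph{Where the central charge enters.}
Let $a\in Y^+$ and $b\in Y^-$. In \eqref{hatD} the element $c$ occurs only in
the left tensor factor, and $Y^-$ annihilates $c\Yp$. So \eqref{X} becomes
\begin{equation}\label{Xc}
a_{(1)}b_{(1)}\,\la T_{-\h c}\,a_{(2)},b_{(2)}\ra
=\la a_{(1)},b_{(1)}\ra\,b_{(2)}a_{(2)},
\end{equation}
where the pairing on the left is the level zero pairing, extended
$\mathbb C[c]$-linearly. Setting $c=0$ gives the rule for $D(Y^+)$.

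We apply \eqref{Xc} to half-currents $a=a^+(u)$, $b=b^-(v)$. Of \eqref{molev}
we need only the following shape, in which a bracket stands for terms of the
indicated weights:
\begin{equation}\label{shape}
\begin{aligned}
\D e&=e\ot1+h\ot e+[\le-1]\ot[\ge2],\\
\D h&=h\ot h+[\le-1]\ot[\ge1],\\
\D f&=1\ot f+f\ot h+[\le-2]\ot[\ge1].
\end{aligned}
\end{equation}

\paragraph{Six relations that come from level zero.}
Let $(a,b)$ be $(e,e)$, $(e,h)$ or $(h,e)$. All right tensor factors in
$\D a$ and $\D b$ have weight $\ge0$, so only those of weight $0$ contribute to
the left side of \eqref{Xc}. These are $1$ and $h$, at least one of them is $1$,
and so they pair to $1$. Therefore
\begin{equation}\label{colE}
ab=\la a_{(1)},b_{(1)}\ra\,b_{(2)}a_{(2)} .
\end{equation}
Let $(a,b)$ be $(f,f)$, $(f,h)$ or $(h,f)$. All left tensor factors have weight
$\le0$, so in the same way the right side of \eqref{Xc} equals $ba$. Replace $u$
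by $u+\h c$, and write $\tau$ for the homomorphism $T_{\h c}:Y^+\to\Yp$. We get
\begin{equation}\label{colF}
b\,\tau(a)=\tau(a_{(1)})\,b_{(1)}\,\la a_{(2)},b_{(2)}\ra .
\end{equation}
Both formulas also hold in $D(Y^+)$, with $\tau$ the identity.

Define linear maps $\iota,\jmath:D(Y^+)\to D$ by
\[
\iota(ba)=ba,\qquad \jmath(ab)=\tau(a)\,b\qquad(a\in Y^+,\ b\in Y^-).
\]
Then $\iota(yy')=\iota(y)\iota(y')$ for each product $yy'$ of two modes that
occurs in \eqref{E0}. Indeed, this is immediate unless $y\in Y^+$ and
$y'\in Y^-$, and in that case it is \eqref{colE}. Applying $\iota$ to
\eqref{E0} gives \eqref{Re}.

Similarly, \eqref{colF} shows that $\jmath$ is multiplicative on each product
that occurs in \eqref{F0}. It sends $f(u)$ to $\tf(u)$ and $h^\pm(u)$ to
$h^\pm(u+\h c^\pm)$. Applying $\jmath$ to \eqref{F0}, and shifting the argument
of $h^+$ back, gives \eqref{Rf}.

\paragraph{The other three relations.}
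For $(h,h)$, $(e,f)$ and $(f,e)$, the weights in \eqref{shape} leave at most two
terms on each side of \eqref{Xc}. By \eqref{pair}, with expansions in $u^{-1}$,
\begin{align*}
g(u-v-\h c)\,h^+(u)h^-(v)&=g(u-v)\,h^-(v)h^+(u),\\
e^+(u)f^-(v)+\frac{h^+(u)}{\h(u-v-\h c)}&=f^-(v)e^+(u)+\frac{h^-(v)}{\h(u-v)},\\
f^+(u)e^-(v)+\frac{h^-(v)}{\h(u-v-\h c)}&=e^-(v)f^+(u)+\frac{h^+(u)}{\h(u-v)} .
\end{align*}
The first line is \eqref{Rh}. Put $v_\pm=v+\h c^\pm$. The second line, and the
third with $(u,v)$ replaced by $(v_+,u)$, are the cases $\alpha\ne\beta$ of
\begin{equation}\label{ef}
\h\,[e^\alpha(u),\tf^\beta(v)]
=\frac{h^\beta(v_\beta)}{u-v_\beta}-\frac{h^\alpha(u)}{u-v_\alpha},
\qquad\alpha,\beta=\pm,
\end{equation}
expanded in $u^{-1}$ if $\beta=-$ and in $v^{-1}$ if $\beta=+$. For
$\alpha=\beta$, formula \eqref{ef} is the relation $[e_k,f_l]=h_{k+l}$ of
$Y^\alpha$, and it holds with either expansion.

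Multiply \eqref{ef} by $\alpha\beta$ and sum over the signs. The first fraction
does not depend on $\alpha$, so it cancels. The two expansions of
$1/(u-v_\alpha)$ differ by $\delta(u-v_\alpha)$. What remains is
$\sum_\alpha\alpha\,\delta(u-v_\alpha)h^\alpha(u)$, and we obtain \eqref{Ref}.

\section{Completeness of the relations}

By Section 3 there is a homomorphism $\phi:\hC\to D$ that sends each generator
to the element of the same name. We compare associated graded algebras in the
usual way; cf.\ \cite{JKMY,N,W}. The next lemma is a filtered form of the
familiar fact that the double of a quantized enveloping algebra is again one
\cite{D2}.

\begin{lemma}\label{filt}
$D_mD_n\subset D_{m+n}$.
\end{lemma}

\begin{proof}
Both $\widehat Y^\pm$ are filtered algebras and $c$ is central. So it suffices
to show that $ab\in D_{k-n}$ for $a=x_k$, $k\ge0$, and $b\in\Ym_{-n}$. By
Theorem \ref{zero}(b) and \eqref{hatpair}, $\Ym_{-n}$ is the annihilator of
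$\hF_{n-1}$.

Use \eqref{XS} for $\widehat\D$, with $a\in\hF_{k+1}$, and split $a_{(2)}$ along
$\mathbb C\oplus\ker\ve$. By \eqref{cofilt}, the part in $\ker\ve$ is a sum of
terms with $a_{(2)}\in\hF_j$, $j\ge1$, and with outer factors of total
$\hF$-degree at most $k+1-j$. In such a term the functional lies in
$\Ym_{k+1-j-n}$, while $a_{(2)}\in\Yp_{j-1}$. So the term lies in $D_{k-n}$.

Since $S^{-1}(a_{(2)})a_{(1)}=\ve(a)=0$, the scalar part is the functional
\[
y\mapsto\la S^{-1}(a_{(2)})\,y\,a_{(1)},b\ra=\la S^{-1}(a_{(2)})[y,a_{(1)}],b\ra .
\]
It vanishes on $\hF_{n-k-1}$, because $[\hF_i,\hF_j]\subset\hF_{i+j-1}$. So it
also lies in $D_{k-n}$.
\end{proof}

Thus $\phi$ respects the filtrations. Order the generators so that the negative
modes come first, then $d$, then the nonnegative modes, then $c$. Note that
$\tf_k\equiv f_k$ modulo lower degree. By Theorem \ref{zero}(a) and Proposition
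\ref{dual}, $\phi$ sends the ordered monomials to a basis of $\gr D$.

These monomials also span $\gr\hC$. Indeed, the top degree parts of
\eqref{Rd}--\eqref{Rf} and \eqref{Ref} give
\begin{gather*}
[x_{k+1},y_l]=[x_k,y_{l+1}]\quad\text{for }(x,y)=(e,e),\ (\tf,\tf),\ (h,e),\ (h,\tf),\\
[h_0,e_l]=2e_l,\qquad[h_0,\tf_l]=-2\tf_l,\\
[e_k,\tf_l]=h_{k+l}+k\,\delta_{k+l,0}\,c,\qquad[d,x_k]=-kx_{k-1}.
\end{gather*}
The brackets $[e_k,e_l]$ and $[\tf_k,\tf_l]$ depend only on $k+l$, so they
vanish by antisymmetry. Also $[h_k,e_l]=2e_{k+l}$ and
$[h_k,\tf_l]=-2\tf_{k+l}$. The Jacobi identity applied to $h_l=[e_0,\tf_l]$ then
gives $[h_k,h_l]=2k\,\delta_{k+l,0}\,c$. So the generators span a Lie subalgebra
of $\gr\hC$, and the ordered monomials span $\gr\hC$.

Hence $\gr\phi$ is bijective. It follows that $\hC/\hC_m\to D/D_m$ is bijective
for every $m$, and so $\phi$ induces an isomorphism of the completions. Formulas
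\eqref{cop} respect degrees, so they extend to the completions. This proves
Theorem \ref{main}. \qed

\medskip
The relations $[h^\pm(u),h^\pm(v)]=0$ hold in $D$, so adding them to the list
does not change the completion.

\section{The mixed relations at level zero}

Part (c) of Theorem \ref{zero} was quoted for convenience. It follows in a few
lines from \eqref{colE} and \eqref{colF} at $c=0$, whose derivation used only
parts (a) and (b).

Put $z=u-v$, $p(u)=f(u+\h)h(u)$ and $q(u)=h(u)e(u+\h)$. We claim that for all
signs $\alpha,\beta$,
\begin{equation}\label{half}
\begin{aligned}
(z-\h)\,e^\alpha(u)e^\beta(v)-(z+\h)\,e^\beta(v)e^\alpha(u)
 &=-\h\bigl(e^\alpha(u)^2+e^\beta(v)^2\bigr),\\
(z-\h)\,h^\alpha(u)e^\beta(v)-(z+\h)\,e^\beta(v)h^\alpha(u)&=-2\h\,q^\alpha(u).
\end{aligned}
\end{equation}
For $\alpha=\beta$ these are the usual relations inside $Y^\alpha$. For
$\alpha\ne\beta$, note that \eqref{hopf}, \eqref{pair} and \eqref{shape} give
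\[
\la e^+(u),p^-(v)\ra=\la p^+(u),e^-(v)\ra=\frac1{\h(z-\h)} .
\]
Only left tensor factors of weight $0,\pm1$ contribute to \eqref{colE}. With
positive series taken at $u$ and negative ones at $v$, it therefore reads
\begin{gather*}
e^+e^-=g(z)\,e^-e^+-\frac{\h}{z-\h}\bigl((e^+)^2+(e^-)^2\bigr),\\
h^+e^-=g(z)\,e^-h^+-\frac{2\h}{z-\h}\,q^+,\qquad
e^+h^-=g(z)\,h^-e^+-\frac{2\h}{z-\h}\,q^- .
\end{gather*}
Up to exchanging $u$ and $v$, these are the remaining cases of \eqref{half}. The
right sides of \eqref{half} cancel when we form the full currents, which gives
\eqref{E0}. The same computation, with all products reversed and with
$e\leftrightarrow f$, $p\leftrightarrow q$, derives \eqref{F0} from
\eqref{colF}.

\end{document}
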